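\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\slnf}{SL_n(F)}
\newcommand{\slnft}{SL_n(F[t])}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title[Twisted Cohomology of $\slnft$]{Elementary Matrices and Twisted
Cohomology of $\slnft$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $F$ be a field of characteristic zero, let $n\ge 2$, and let $V$ be an
irreducible rational representation of $\slnf$. Evaluation at $t=0$ makes
$V$ a module over $\slnft$. In \cite{knudson}, Knudson compared the first
cohomology of these two groups and found that they differ only for the
adjoint representation.

\medskip

\noindent{\bf Theorem} (Knudson; {\em cf.} Theorem \ref{main}){\bf .}
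{\em There is an isomorphism
$$H^1(\slnft,V)\cong H^1(\slnf,V)\oplus
\begin{cases}
0 & V\not\cong\Ad\\
F^\infty & V=\Ad,\ n=2\\
F & V=\Ad,\ n\ge 3,
\end{cases}$$
where $F^\infty=\Hom_F(tF[t],F)$.}

\medskip

We give a short proof by direct calculation with matrices. It assumes two
textbook facts: elementary matrices generate $\slnft$, and an irreducible
representation is determined by its highest weight.

For $n\ge 3$, the original proof uses the action of $\slnft$ on a
Bruhat--Tits building, Soul\'e's fundamental domain \cite{soule}, the
spectral sequence of the action, and the abelianizations of the congruence
subgroups of the simplex stabilizers. For $n=2$ it uses Nagao's amalgam
\cite{nagao} and the Mayer--Vietoris sequence. Knudson also observes that
the extra summand consists of the equivariant homomorphisms $K\to V$, where
$K$ is the kernel of evaluation at $t=0$. But $H_1(K)$ is hard to determine
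when $n\ge 3$, and he deduces the description of these homomorphisms from
the theorem \cite[Cor.~6.1]{knudson}. The sequel \cite{knudsonII} concerns
finite fields and number fields. Recently Bravo \cite{bravo} has studied the
same question for the rank one group $SU_3(F[t])$, by computing the
abelianization of the congruence subgroup from a free product decomposition.

Our point is that one need not know $H_1(K)$. The group $K$ is generated by
the $\slnf$-conjugates of the matrices $I+pE_{1n}$ with $p\in tF[t]$. These
matrices commute with the upper unitriangular group, so an equivariant
homomorphism sends them into the highest weight line of $V$. The weight
calculation which Knudson makes for $SL_2$ therefore applies to every $n$ at
once.

The individual ingredients are not new. The splitting in Lemma \ref{split},
the weight calculation in Lemma \ref{weight}, and the commutator and the map
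$\rho$ in Proposition \ref{higher} all occur in \cite{knudson} (see Section
6, Lemma 1.3 and Proposition 4.5, Lemma 4.1, and Section 7 there); the
analogue of $\rho$ over $\mathbb Z$ is in \cite{lee}. Lemma \ref{generate}
is a standard device of algebraic $K$-theory, used for instance by Suslin
\cite{suslin}. The free product in Lemma \ref{free} is a known form of
Nagao's theorem (see \cite{knudson1}, and \cite{mathieu} for an elementary
treatment), and we prove it by the familiar inspection of leading terms.
What we contribute is the observation that Lemma \ref{generate} can replace
the building and everything computed on it.

In Section \ref{congruence} we reduce the problem to $K$ and find generators
for this group. Section \ref{equivariant} contains the weight calculation.
Section \ref{sl2} treats $n=2$, and Section \ref{h1} treats $n\ge 3$ and
finishes the proof. In Section \ref{triangular}, which is not needed for the
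theorem above, we recover Knudson's other description of the extra summand.

\medskip

\noindent{\em Notation.} Put $G=\slnf$ and $J=tF[t]$. Let $B$, $U$ and $T$
be the upper triangular, upper unitriangular and diagonal subgroups of $G$.
We write $E_{ij}$ for the matrix units, and $x_{ij}(p)=I+pE_{ij}$ for
$i\ne j$. We abbreviate $x_{1n}(p)$ to $x(p)$. The representation $\Ad$ is
$\mathfrak{sl}_n(F)$ with the conjugation action. If $H\subseteq G$
normalizes a subgroup $A$ of $K$, then $\Hom_H(A,V)$ is the $F$-vector space
of group homomorphisms $f:A\to V$ with $f(hah^{-1})=h\cdot f(a)$ for $h\in H$
and $a\in A$. It is the same as $\Hom_H(H_1(A),V)$.

\section{The Congruence Subgroup}\label{congruence}

Each element of $\slnft$ is uniquely a product $kg$ with $k\in K$ and
$g\in G$, and $K$ acts trivially on $V$.

\begin{lemma}\label{split}
$H^1(\slnft,V)\cong H^1(G,V)\oplus\Hom_G(K,V)$.
\end{lemma}

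\begin{proof}
A cocycle $c$ on $\slnft$ restricts to a cocycle $c_0$ on $G$ and a
homomorphism $f$ on $K$, and
$$c(kg)=f(k)+c_0(g).$$
Given any cocycle $c_0$ and homomorphism $f$, the rule
$(kg)(k'g')=(k\,gk'g^{-1})(gg')$ shows that this formula defines a cocycle
exactly when $f$ is $G$-equivariant. It defines a coboundary exactly when
$f=0$ and $c_0$ is a coboundary.
\end{proof}

\begin{lemma}\label{generate}
The $G$-conjugates of the subgroup $x(J)$ generate $K$.
\end{lemma}

\begin{proof}
Let $K'\subseteq K$ be the group they generate. It is normalized by $G$, so
$K'G$ is a group. Conjugating by signed permutation matrices, we see that
$K'$ contains every $x_{ij}(J)$. Hence $K'G$ contains
$$x_{ij}(q)=x_{ij}(q-q(0))\,x_{ij}(q(0))$$
for every $q\in F[t]$. By the Euclidean algorithm these matrices generate
$\slnft$. So any $k\in K$ equals $k'g$ with $k'\in K'$ and $g\in G$, and
setting $t=0$ gives $g=I$.
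\end{proof}

\section{Equivariant Homomorphisms}\label{equivariant}

We use the theorem of the highest weight in the following form
\cite[II.2]{jantzen}. The space $V^U$ of $U$-fixed vectors is a line, on
which $T$ acts by an algebraic character $\lambda$, and $\lambda$ determines
$V$ up to isomorphism. For the irreducible representation $\Ad$, the line is
$FE_{1n}$ and the character sends $h=\operatorname{diag}(h_1,\dots,h_n)$ to
$h_1/h_n$.

\begin{lemma}\label{weight}
Let $f\in\Hom_B(x(J),V)$. If $V\not\cong\Ad$, then $f=0$. If $V=\Ad$, then
$f(x(p))=\ell_f(p)E_{1n}$ for an $F$-linear map $\ell_f:J\to F$.
\end{lemma}

\begin{proof}
The map $\varphi(p)=f(x(p))$ is additive, hence $\mathbb Q$-linear. Since $U$
commutes with $x(p)$, we have $\varphi(p)\in V^U$. Equivariance under $T$
then reads
\begin{equation}\label{torus}
\varphi\bigl((h_1/h_n)\,p\bigr)=\lambda(h)\,\varphi(p),\qquad h\in T.
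\end{equation}
If $\varphi\ne 0$, it follows that $\lambda(h)=h_1/h_n$ whenever $h$ has
rational entries. Both sides are Laurent monomials in $h_1,\dots,h_{n-1}$,
so they agree on all of $T$, and $V\cong\Ad$.

Now let $V=\Ad$, so that $\varphi(p)\in FE_{1n}$. Taking
$h=\operatorname{diag}(a,1,\dots,1,a^{-1})$ in (\ref{torus}) gives
$\varphi(a^2p)=a^2\varphi(p)$. Every $b\in F$ is a difference of squares,
$b=(\frac{b+1}2)^2-(\frac{b-1}2)^2$, so $\varphi$ is $F$-linear.
\end{proof}

By Lemma \ref{generate}, an element of $\Hom_G(K,V)$ is determined by its
restriction to $x(J)$. This gives the following.

\begin{cor}\label{inject}
If $V\not\cong\Ad$, then $\Hom_G(K,V)=0$. The linear map
$$\Hom_G(K,\Ad)\lra\Hom_F(J,F),\qquad f\mapsto\ell_f,$$
is injective.\qed
\end{cor}

It remains to decide which functionals occur as $\ell_f$.

\section{The $SL_2$ Case}\label{sl2}

Let $n=2$. For each line $L\subset F^2$, choose a matrix $N_L$ over $F$ whose
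kernel and image are both $L$. It is unique up to a nonzero scalar, and
$N_L^2=0$. Thus $C_L=\{I+pN_L:p\in J\}$ is a subgroup of $K$, isomorphic to
$J$, which depends only on $L$. Since $gC_Lg^{-1}=C_{gL}$ for $g\in G$, these
subgroups are the $G$-conjugates of $x(J)$.

\begin{lemma}\label{free}
The group $K$ is the free product of the groups $C_L$.
\end{lemma}

\begin{proof}
They generate $K$ by Lemma \ref{generate}. Consider a reduced word
$$w=(I+p_1N_{L_1})\cdots(I+p_rN_{L_r}),\qquad
r\ge 1,\quad 0\ne p_i\in J,\quad L_i\ne L_{i+1},$$
and let $d=\sum\deg p_i$. Every $p_i$ has positive degree, so the coefficient
of $t^d$ in $w$ is a nonzero multiple of $N_{L_1}\cdots N_{L_r}$. This product
has image $L_1$, because $N_{L_i}$ maps $L_{i+1}$ onto $L_i$. Hence $w\ne I$.
\end{proof}

\begin{prop}\label{rankone}
If $n=2$, then every $\ell\in\Hom_F(J,F)$ equals $\ell_f$ for some
$f\in\Hom_G(K,\Ad)$.
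\end{prop}

\begin{proof}
By Lemma \ref{free} there is a homomorphism $f:K\to\Ad$ with
$$f(I+pN)=\ell(p)N,\qquad p\in J,$$
for each $N=N_L$. Since $\ell$ is $F$-linear, the formula also holds for the
scalar multiples of the $N_L$, that is, for all nilpotent $N$. Replacing $N$
by $gNg^{-1}$ shows that $f$ is $G$-equivariant on generators, hence on $K$.
Taking $N=E_{12}$ gives $\ell_f=\ell$.
\end{proof}

\section{The Group $H^1(\slnft,V)$}\label{h1}

\begin{prop}\label{higher}
If $n\ge 3$, then the functionals $\ell_f$ with $f\in\Hom_G(K,\Ad)$ are the
scalar multiples of $p\mapsto p'(0)$.
\end{prop}

\begin{proof}
For $p\in J$ we have
\begin{equation}\label{comm}
x(tp)=[x_{12}(t),x_{2n}(p)].
\end{equation}
This is a commutator of elements of $K$, so $f$ kills it. Thus $\ell_f$
vanishes on $t^2F[t]$ and is a multiple of $p\mapsto p'(0)$.

Conversely, let $\rho(k)$ be the coefficient of $t$ in $k\in K$. Computing
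modulo $t^2$, we find that $\rho$ is a $G$-equivariant homomorphism, and that
$\det k=1$ forces $\operatorname{tr}\rho(k)=0$. So $\rho\in\Hom_G(K,\Ad)$, and
$\ell_\rho(p)=p'(0)$.
\end{proof}

\begin{theorem}\label{main}
We have $H^1(\slnft,V)\cong H^1(\slnf,V)\oplus\Hom_G(K,V)$, and
$$\Hom_G(K,V)\cong
\begin{cases}
0 & V\not\cong\Ad\\
\Hom_F(tF[t],F) & V=\Ad,\ n=2\\
F & V=\Ad,\ n\ge 3.
\end{cases}$$
\end{theorem}

\begin{proof}
Combine Lemma \ref{split}, Corollary \ref{inject}, and Propositions
\ref{rankone} and \ref{higher}.
\end{proof}

\section{The Upper Triangular Subgroup}\label{triangular}

Let $C$ be the group of upper triangular matrices in $K$. In
\cite[Theorem 5.2]{knudson}, the extra summand for $V=\Ad$ is written as
$\Hom_B(H_1(C),\Ad)$. We check that this form follows too. The diagonal
entries of a matrix in $C$ are units congruent to $1$ modulo $t$, hence equal
to $1$. So $C$ is generated by the $x_{ij}(J)$ with $i<j$.

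\begin{prop}
Restriction $\Hom_G(K,\Ad)\to\Hom_B(C,\Ad)$ is an isomorphism.
\end{prop}

\begin{proof}
It is injective by Lemma \ref{generate}. Let $f\in\Hom_B(C,\Ad)$. Lemma
\ref{weight} gives a functional $\ell_f$, which vanishes on $t^2F[t]$ if
$n\ge 3$, since (\ref{comm}) is a commutator of elements of $C$. By
Proposition \ref{rankone} or \ref{higher}, we may subtract the restriction of
an element of $\Hom_G(K,\Ad)$ and assume that $f$ vanishes on $x(J)$. We must
show that $f=0$.

If not, choose $i<j$ and $p\in J$ with $v=f(x_{ij}(p))\ne 0$ and with $j-i$ as
large as possible. For $u\in U$, the matrix
$ux_{ij}(p)u^{-1}=I+p\,uE_{ij}u^{-1}$ is the product of $x_{ij}(p)$ and
elements of the groups $x_{rs}(J)$ with $r\le i$, $s\ge j$ and
$(r,s)\ne(i,j)$. The map $f$ kills these groups, so $v\in\Ad^U=FE_{1n}$. As in
the proof of Lemma \ref{weight}, equivariance now gives $h_i/h_j=h_1/h_n$ for
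all $h\in T$ with rational entries. Hence $(i,j)=(1,n)$, contrary to our
assumption.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bravo} C. Bravo, Cohomology of special unitary groups and congruence
subgroups, preprint (2026), arXiv:2604.03887.

\bibitem{jantzen} J. C. Jantzen, ``Representations of Algebraic Groups'',
2nd ed., Amer. Math. Soc., Providence, 2003.

\bibitem{knudson1} K. Knudson, The homology of $SL_2(F[t,t^{-1}])$,
J. Algebra {\bf 180} (1996), 87--101.

\bibitem{knudson} K. Knudson, Congruence subgroups and twisted cohomology of
$SL_n(F[t])$, J. Algebra {\bf 207} (1998), 695--721; arXiv:math/9801099.

\bibitem{knudsonII} K. Knudson, Congruence subgroups and twisted cohomology
of $SL_n(F[t])$ II: finite fields and number fields, Comm. Algebra {\bf 29}
(2001), doi:10.1081/AGB-100107939.

\bibitem{lee} R. Lee, R. Szczarba, On the homology and cohomology of
congruence subgroups, Invent. Math. {\bf 33} (1976), 15--53.

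\bibitem{mathieu} O. Mathieu, Linearity and non-linearity of groups of
polynomial automorphisms of $K^2$, preprint (2022), arXiv:2208.12751.

\bibitem{nagao} H. Nagao, On $GL(2,K[x])$, J. Inst. Polytech. Osaka City
Univ. Ser. A {\bf 10} (1959), 117--121.

\bibitem{soule} C. Soul\'e, Chevalley groups over polynomial rings, in
Homological Group Theory (C.T.C. Wall, ed.), London Math. Soc. Lecture Notes
{\bf 36}, Cambridge University Press (1979), 359--367.

\bibitem{suslin} A. Suslin, On the structure of the special linear group over
polynomial rings, Math. USSR Izv. {\bf 11} (1977), 221--238.

\end{thebibliography}

\end{document}
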